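\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\bu}{\bar{u}}
\newcommand{\be}{\bar{e}}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Tree}{Tree}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Optimal tree approximation]{Optimal tree approximation from average Gromov hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gromov hyperbolicity, ultrametricity, hierarchical clustering, expansion, spin glass}
\subjclass[2020]{53C23, 51F30, 05C35, 82B44}

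\begin{abstract}
Chatterjee and Sloman showed that a bounded similarity function on a probability space is close in mean to the Gromov product of a tree whenever its average Gromov hyperbolicity is small. Yim recently bounded the error by a multiple of the cube root of the hyperbolicity, and asked whether the square root, which would be best possible, is enough. We prove that it is. More generally, for all $1\le p\le\infty$ and $1\le q<\infty$, we find the optimal power of the $L^p$ hyperbolicity that bounds the $L^q$ error, together with the best constant up to a universal factor. The tree is built by merging clusters with an expansion property that is not weakened by merging. As an application, we bound the number, the weights and the accuracy of the pure states of a spin glass that satisfies the Parisi ansatz.
\end{abstract}

\maketitle

\section{Average Gromov hyperbolicity}\label{intro}

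In a metric space $(S,d)$ with a base point $w$, the \emph{Gromov product} of $x$ and $y$ is
\[
(x,y)_w:=\tfrac12\bigl(d(x,w)+d(y,w)-d(x,y)\bigr).
\]
Following Gromov \cite{gromov}, one calls the space $\delta$-hyperbolic with base point $w$ if $(x,y)_w\ge\min\{(x,z)_w,(y,z)_w\}-\delta$ for all $x,y,z$. Trees have this property with $\delta=0$. In the other direction, Gromov's tree approximation lemma \cite{gromov,gh} maps a finite $\delta$-hyperbolic space into a real tree while changing every distance by $O(\delta\log|S|)$.

Chatterjee and Sloman \cite{cs} replaced both the hypothesis and the conclusion of this lemma by averages. Their setting is a probability space $(S,\mf,\P)$, with $\mf$ countably generated, carrying a \emph{similarity function}, that is, a symmetric measurable map $s:S\times S\to[0,b]$, where $b>0$. Throughout, $X,Y,Z$ denote independent points with law $\P$. Put
\[
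\Delta(x,y,z):=\bigl(\min\{s(x,z),s(y,z)\}-s(x,y)\bigr)_+ .
\]
A rooted graph-theoretic tree is \emph{compatible} with $(S,\mf)$ if its leaves are the points of $S$, it has finitely many other nodes, and the leaves below each of these nodes form a measurable set. If $r$ is the root, $(x,y)_r$ stands for the Gromov product under the graph distance. As in \cite{yim}, we assume that the diagonal of $S\times S$ is measurable; this serves only to make $(X,Y)_r$ a random variable. The two quantities to be compared are
\[
\Hyp(s):=\E\,\Delta(X,Y,Z),\qquad \Tree(s):=\inf_{T,\alpha}\E|s(X,Y)-\alpha(X,Y)_r|,
\]
where $T$ runs over compatible trees and $\alpha$ over $[0,\infty)$.

The main theorem of \cite{cs} says that for every $\ep>0$ there is a $\delta>0$, depending only on $\ep$ and $b$, such that $\Hyp(s)<\delta$ implies $\Tree(s)<\ep$, and conversely. The proof goes through Szemer\'edi's regularity lemma, and the true dependence of $\delta$ on $\ep$ was left as a question. The best answer so far is the following result, proved by a random pivoting procedure modeled on \cite{acn}.

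\begin{thm}[Yim \cite{yim}]\label{yimthm}
Every similarity function with values in $[0,b]$ satisfies $\Tree(s)\le(63/e)^{1/3}\,b^{2/3}\Hyp(s)^{1/3}$.
\end{thm}

Yim also gave examples with $\Tree(s)=\sqrt{b\Hyp(s)}$ and $\Hyp(s)$ arbitrarily small, and asked whether $\Tree(s)\le C\sqrt{b\Hyp(s)}$ always holds \cite[Section 5]{yim}. The difficulty is not to approximate a single graph $\{s\ge t\}$ by a union of cliques. It is to make the approximations for different $t$ nested without paying for the number of levels. For $n$ points of equal weight, Yim and Gilbert \cite{yg} achieved this by a merging algorithm, but in the present normalization their bound is of order $n\Hyp(s)$, and so depends on the size of the space.

In this paper we prove the square root bound, and then solve the same problem when the hyperbolicity and the error are measured in $L^p$ and $L^q$ norms. The resulting family of inequalities has the theorem of Chatterjee and Sloman at one end and, up to the constant, Gromov's lemma at the other.

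\section{Main results}\label{results}

Let $S$, $\mf$, $\P$, $s$ and $b$ be as above. The measure $\P$ may have atoms, and nothing is assumed about the values $s(x,x)$. Our first theorem answers Yim's question, and shows that a small tree suffices.

\begin{thm}\label{main1}
We have
\[
\tfrac13\Hyp(s)\le\Tree(s)\le 10\sqrt{b\Hyp(s)}.
\]
Moreover, if $\Hyp(s)<\delta$, there is a compatible tree with root $r$ such that
\[
\E\bigl|s(X,Y)-\sqrt{b\delta}\,(X,Y)_r\bigr|\le 11\sqrt{b\delta},
\]
the tree has at most $b/(5\delta)$ nodes besides its root and leaves, and the leaves below each of these nodes have total probability at least $5\sqrt{\delta/b}$.
\end{thm}

The exponent $1/2$ is optimal by Yim's examples. The best constant lies between $1$ and $10$, and we do not determine it. To pass to other norms, we make the following definition.

\begin{defn}
For $1\le p\le\infty$ and $1\le q<\infty$, let
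\[
\Hyp_p(s):=\|\Delta(X,Y,Z)\|_p,\qquad \Tree_q(s):=\inf_{T,\alpha}\|s(X,Y)-\alpha(X,Y)_r\|_q .
\]
\end{defn}

\begin{thm}\label{main2}
Let $1\le p\le\infty$ and $1\le q<\infty$. Put $m:=\min\{p,q\}$ and
\[
\theta:=\begin{cases} p/(2q)&\text{if } p\le q,\\ p/(p+q)&\text{if } q\le p<\infty,\\ 1&\text{if } p=\infty.\end{cases}
\]
Then
\[
\Tree_q(s)\le 120\,m^{\theta}\,b^{1-\theta}\Hyp_p(s)^{\theta}.
\]
\end{thm}

The next theorem shows that for no pair $(p,q)$ can the exponent $\theta$ be increased, and for no pair can $120$ be replaced by a number below $1/50$.

\begin{thm}\label{sharp}
Let $p$, $q$, $m$ and $\theta$ be as in Theorem \ref{main2}, and let $b=1$.
\begin{enumerate}
\item[(i)] There are finite spaces with $\Hyp_p(s)$ positive and arbitrarily small for which $\Tree_q(s)\ge\Hyp_p(s)^\theta/32$.
\item[(ii)] There is a finite space with $m\Hyp_p(s)\le1$ and $\Tree_q(s)\ge1/50$.
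\end{enumerate}
\end{thm}

Suppose that $s$ is the Gromov product of a bounded separable metric space that is $\delta$-hyperbolic in Gromov's sense. The case $p=\infty$ gives $\Tree_q(s)\le120q\delta$ for every $\P$. Thus the error in \cite[Corollary 2.5]{cs} is linear in $\delta$ and independent of the diameter. If $S$ has $n\ge2$ points, $\P$ is uniform and $q=2\log_2n$, then the supremum norm on $S\times S$ is at most twice the $L^q$ norm, and we recover a uniform error of order $\delta\log n$. For uniform measures, the endpoint $p=\infty$ can also be obtained, with some constant, by applying the ultrametric embedding theorem of Abraham, Bartal and Neiman \cite{abn} to a visual metric. The new content of Theorem \ref{main2} is therefore the range $p<\infty$.

Here is the plan of the proof. We let the threshold $t$ decrease, so that the graph $\{s\ge t\}$ gains edges, and we merge two clusters when they become densely joined. Mistakes at each level are charged to the triples that violate transitivity at the same level. This outline is that of Yim and Gilbert \cite{yg}, and the expression of $\Hyp(s)$ as an integral over levels comes from \cite[Lemma 5.2]{cs}. Two ingredients are added here. First, a cluster is created only when it has mass at least a prescribed $\gamma$ and satisfies an expansion inequality at scale $\gamma$. This inequality passes to a densely joined union \emph{with the same constant}, so nothing accumulates along the hierarchy. Second, the charging is local, and no pair is charged more than a bounded amount. This leads to distributional inequalities, similar in spirit to the good-$\lambda$ inequalities of Burkholder and Gundy \cite{bg}, from which all moments of the error can be estimated.

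\section{Pure states and the Parisi ansatz}

Let $\mu_n$ be a random probability measure (the Gibbs measure) on $\Sigma_n$, which is either $\{-1,1\}^n$ or the sphere of radius $\sqrt n$ in $\R^n$. Let $\langle\cdot\rangle$ denote the average over independent samples $\sigma^1,\sigma^2,\sigma^3$ from $\mu_n$, and let $R_{i,j}:=\sigma^i\cdot\sigma^j/n$ be their overlaps. Given a bounded, measurable, nonconstant $f:[-1,1]\to\R$, put
\[
\eta_n:=\E\bigl\langle(\min\{f(R_{1,3}),f(R_{2,3})\}-f(R_{1,2}))_+\bigr\rangle .
\]
The generalized Parisi ansatz of \cite{cs} is equivalent to $\eta_n\to0$. For $f(x)=x$, Panchenko \cite{panchenko} derived it from the Ghirlanda--Guerra identities, and under those identities Jagannath \cite{jagannath} constructed hierarchically organized pure states at finite $n$. Chatterjee and Sloman \cite[Theorem 3.1]{cs} obtained a hierarchy from the ansatz alone, without a rate. Our construction gives the following finite-volume statement.

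By a \emph{hierarchy} we mean a finite rooted tree whose nodes, called clusters, are labeled by measurable subsets of $\Sigma_n$, so that the root is $\Sigma_n$ and the children of a cluster are disjoint subsets of it.

\begin{thm}\label{spin}
Let $b:=\sup f-\inf f$. For every $n$ and every $\delta>0$, with probability at least $1-\eta_n/\delta$ there is a hierarchy with at most $b/(5\delta)$ clusters besides the root, each of Gibbs mass at least $5\sqrt{\delta/b}$, such that
\[
\bigl\langle\bigl|f(R_{1,2})-\inf f-\sqrt{b\delta}\,k(\sigma^1,\sigma^2)\bigr|\bigr\rangle\le11\sqrt{b\delta}.
\]
Here $k(\sigma^1,\sigma^2)$ is the depth of the deepest cluster containing $\sigma^1$ and $\sigma^2$.
\end{thm}

Thus, at any fixed level of confidence, $O(1/\eta_n)$ clusters describe $f(R_{1,2})$ to accuracy $O(\sqrt{\eta_n})$. The deduction is given in Section \ref{spinproof}.

\section{A vertex-weighted notion of expansion}\label{expsec}

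In this section $S$ is finite, $\P(x)>0$ for all $x$, and a number $\gamma>0$ is fixed. A \emph{graph} is a symmetric set $G\subset S^2$; each loop $(x,x)$ may or may not belong to it. Let $N(x):=\{y:(x,y)\in G\}$. For $A,B\subset S$, not necessarily disjoint, the masses of the edges and of the non-edges between $A$ and $B$ are
\[
e(A,B):=\P^{\otimes2}(G\cap(A\times B)),\qquad \be(A,B):=\P(A)\P(B)-e(A,B).
\]
For nonempty sets, the density is $d(A,B):=e(A,B)/(\P(A)\P(B))$. The failure of transitivity at a pair is measured by
\begin{equation}\label{phidef}
c(x,y):=\1_{\{(x,y)\notin G\}}\P(N(x)\cap N(y)),\qquad \phi(x,y):=\min\{c(x,y)/\gamma,\,2\},
\end{equation}
and we write
\[
\Phi(A,B):=\sum_{x\in A,\,y\in B}\P(x)\P(y)\phi(x,y).
\]
The truncation in \eqref{phidef} will be essential for Theorem \ref{main2}.

Let $\psi(a):=\min\{a/\gamma,1\}$. For $U\subset C\subset S$, define the boundary of $U$ in $C$ as
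\[
\partial_C(U):=\sum_{x\in C\setminus U}\P(x)\,\psi\bigl(\P(N(x)\cap U)\bigr).
\]
So a vertex counts fully once its neighbors in $U$ have mass $\gamma$. Since $\psi(a)\ge a/\max\{\gamma,\P(U)\}$ for $0\le a\le\P(U)$, we have
\begin{equation}\label{edgebd}
\partial_C(U)\ge\frac{e(U,C\setminus U)}{\max\{\gamma,\P(U)\}}.
\end{equation}

\begin{defn}
A nonempty set $C\subset S$ is \emph{expanding} if
\[
\partial_C(U)\ge\tfrac15\min\{\P(U),\P(C\setminus U)\}\quad\text{for all }U\subset C.
\]
A \emph{seed} is an expanding set $K$ with $\P(K)\ge\gamma$ and $d(K,K)\ge4/5$.
\end{defn}

Singletons are expanding, and an expanding set remains so if edges are added to $G$. Our first lemma says that the density between expanding sets is near $0$ or near $1$, unless transitivity often fails. It plays the part that \cite[Lemma 6.2]{cs} plays for regular pairs.

\begin{lmm}\label{dich}
Let $A$ and $B$ be expanding, and let $d:=d(A,B)$. Then
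\[
d(1-d)\P(A)\P(B)\le10\,\Phi(A,B).
\]
If $A$ and $B$ are disjoint, $10$ can be replaced by $5$.
\end{lmm}

\begin{proof}
Let $X'$ and $Y'$ be independent, with laws $\P(\cdot\mid A)$ and $\P(\cdot\mid B)$, and let $I$ be the indicator of the event $(X',Y')\in G$. Independence and Jensen's inequality give $\Var(\E(I\mid Y'))\le\E\Var(I\mid X')$, and hence the two-variable case of the Efron--Stein inequality \cite{es}:
\[
d(1-d)=\Var(I)\le\E\Var(I\mid Y')+\E\Var(I\mid X').
\]
Fix $y\in B$ and let $U:=N(y)\cap A$. As $A$ is expanding,
\begin{align*}
\Var(I\mid Y'=y)&=\frac{\P(U)\P(A\setminus U)}{\P(A)^2}\le\frac{5\,\partial_A(U)}{\P(A)}\\
&=\frac5{\P(A)}\sum_{x\in A:\,(x,y)\notin G}\P(x)\,\psi\bigl(\P(N(x)\cap N(y)\cap A)\bigr).
\end{align*}
The same holds with the roles of $A$ and $B$ exchanged. Writing $N_{xy}:=N(x)\cap N(y)$, we find that $d(1-d)\P(A)\P(B)$ is at most
\[
5\sum_{(x,y)\in(A\times B)\setminus G}\P(x)\P(y)\bigl[\psi(\P(N_{xy}\cap A))+\psi(\P(N_{xy}\cap B))\bigr].
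\]
Each term in the square bracket is at most $\phi(x,y)$. If $A$ and $B$ are disjoint, the whole bracket is at most $2$ and at most $\P(N_{xy})/\gamma$, and so at most $\phi(x,y)$.
\end{proof}

The next lemma is the key step. A cut of $A\cup B$ inherits enough boundary from $A$ and $B$, except when the larger parts of $A$ and $B$ lie on opposite sides of it. In that case the edges between these two parts make up the deficit.

\begin{lmm}\label{merge}
Let $A$ and $B$ be disjoint expanding sets with $\P(A\cup B)\ge\gamma$ and $d(A,B)\ge4/5$. Then $A\cup B$ is expanding.
\end{lmm}

\begin{proof}
Let $C:=A\cup B$, take $U\subset C$, and put $V:=C\setminus U$. Write $U_A:=U\cap A$, and define $U_B$, $V_A$, $V_B$ similarly. Since $\psi$ is nondecreasing,
\[
\partial_C(U)\ge\partial_A(U_A)+\partial_B(U_B).
\]
If $\P(U_A)\le\P(V_A)$ and $\P(U_B)\le\P(V_B)$, the right side is at least $\P(U)/5$. If both inequalities are reversed, it is at least $\P(V)/5$. The hypotheses are symmetric in $A$ and $B$, so it remains to treat the case
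\[
a:=\P(U_A)-\P(V_A)>0,\qquad a':=\P(V_B)-\P(U_B)>0.
\]
Here $\partial_A(U_A)\ge\P(V_A)/5$ and $\partial_B(U_B)\ge\P(U_B)/5$. Let
\[
W:=\{x\in V_B:\P(N(x)\cap U)<\gamma\}.
\]
The vertices of $V_B\setminus W$ count fully in $\partial_C(U)$. So if $\P(W)\le\frac45\P(V_B)$, then
\[
\partial_C(U)\ge\partial_A(U_A)+\P(V_B\setminus W)\ge\P(V)/5,
\]
as required. Suppose instead that $\P(W)>\frac45\P(V_B)$. Because $\psi$ is linear on $[0,\gamma]$, every $x\in W$ satisfies
\[
\psi(\P(N(x)\cap U))=\psi(\P(N(x)\cap U_B))+\P(N(x)\cap U_A)/\gamma .
\]
Therefore
\begin{equation}\label{gain}
\partial_C(U)\ge\partial_A(U_A)+\partial_B(U_B)+e(U_A,W)/\gamma .
\end{equation}
Now $\be(U_A,W)\le\be(A,B)\le\P(A)\P(B)/5$, and so
\begin{align*}
5e(U_A,W)&\ge4\P(U_A)\P(V_B)-\P(A)\P(B)\\
&=(\P(A)+a)(\P(B)+a')-\P(A)\P(B)\\
&\ge a\P(B)+a'\P(A)\ge\gamma\min\{a,a'\}.
\end{align*}
Substituting in \eqref{gain}, we get
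\[
5\,\partial_C(U)\ge\P(V_A)+\P(U_B)+\min\{a,a'\}=\min\{\P(U),\P(V)\}.\qedhere
\]
\end{proof}

We next show that a set containing no seed carries few edges, again unless transitivity often fails. The proofs use two standard devices of extremal graph theory: passing to a densest subset, and removing a vertex of least degree.

\begin{lmm}\label{seedlmm}
If no subset of $K$ is a seed, then
\[
\P(K)\le\gamma+\frac{5\,\be(K,K)}{\max\{\gamma,\P(K)\}}.
\]
\end{lmm}

\begin{proof}
Suppose that the inequality fails. Then $\P(K)>\gamma$ and $5\be(K,K)<\P(K)(\P(K)-\gamma)$. In terms of
\[
g(L):=e(L,L)-\tfrac45\P(L)^2,
\]
this reads $g(K)>\gamma\P(K)/5$. Choose a nonempty $L\subset K$ that maximizes $g(L)/\P(L)$. Then $\gamma\P(L)/5<g(L)\le\P(L)^2/5$, so $\P(L)>\gamma$ and $d(L,L)>4/5$. If $L$ is the disjoint union of $U$ and $V$, maximality gives $g(U)+g(V)\le g(L)$, which is the same as $e(U,V)\ge\frac45\P(U)\P(V)$. By \eqref{edgebd},
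\[
\partial_L(U)\ge\frac{4\P(U)\P(V)}{5\P(L)}\ge\frac25\min\{\P(U),\P(V)\}.
\]
So $L$ is a seed, a contradiction.
\end{proof}

\begin{lmm}\label{dust}
If no subset of $D$ is a seed, then
\begin{align}
e(D,D)&\le\gamma\P(D)+\frac5\gamma\sum_{x,y\in D}\P(x)\P(y)c(x,y),\label{dust1}\\
e(D,D)&\le2\gamma\P(D)+10\,\Phi(D,D).\label{dust2}
\end{align}
\end{lmm}

\begin{proof}
For $z\in D$, let $K_z:=N(z)\cap D$. By Lemma \ref{seedlmm},
\[
e(D,D)=\sum_{z\in D}\P(z)\P(K_z)\le\gamma\P(D)+\frac5\gamma\sum_{z\in D}\P(z)\,\be(K_z,K_z).
\]
In the last sum, a non-edge $(x,y)\in D^2$ is counted with total weight $\P(x)\P(y)\P(N(x)\cap N(y)\cap D)$. This proves \eqref{dust1}.

We prove \eqref{dust2} by induction on the number of points of $D$, the empty set being trivial. Choose $z\in D$ with $\P(K_z)$ minimal, and write $K:=K_z$. Minimality gives $e(K,D)\ge\P(K)^2$, that is, $e(K,D\setminus K)\ge\be(K,K)$. By Lemma \ref{seedlmm} and \eqref{edgebd},
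\[
\P(K)\le\gamma+5\,\partial_D(K).
\]
If $y\in D\setminus K$, then $(z,y)\notin G$ and $N(y)\cap K\subset N(y)\cap N(z)$. Hence $\P(z)\partial_D(K)\le\Phi(\{z\},D)$. With $D':=D\setminus\{z\}$, it follows that
\begin{align*}
e(D,D)-e(D',D')&\le2\P(z)\P(K)\le2\gamma\P(z)+10\,\Phi(\{z\},D)\\
&\le2\gamma\P(z)+10\bigl(\Phi(D,D)-\Phi(D',D')\bigr).
\end{align*}
Adding \eqref{dust2} for $D'$ finishes the induction.
\end{proof}

\section{Preliminary steps}\label{prelim}

Theorems \ref{main1} and \ref{main2} are invariant under rescaling, so we take $b=1$ until Section \ref{spinproof}. Norms of functions on $S^2$ refer to $\P^{\otimes2}$. For any two similarity functions, the triangle inequality gives
\begin{equation}\label{lip}
|\Hyp_p(s)-\Hyp_p(s')|\le3\|s-s'\|_p .
\end{equation}
Call a symmetric function $u:S^2\to[0,\infty)$ \emph{ultrametric} if
\[
u(x,y)\ge\min\{u(x,z),u(y,z)\}\quad\text{for all }x,y,z.
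\]
The function $\alpha(x,y)_r$ of a compatible tree is ultrametric. Taking it as $s'$ in \eqref{lip} proves the lower bound $\Hyp(s)\le3\Tree(s)$ in Theorem \ref{main1}.

A symmetric function $u\ge0$ is ultrametric exactly when, for each $t>0$, the relation $\{u\ge t\}$ is transitive. This relation is then the union of the squares $C\times C$ over a family of disjoint nonempty sets $C$, which we call the \emph{classes of $u$ at level $t$}. They need not cover $S$.

The probability that transitivity fails for $s$ at level $t$ is
\[
\beta(t):=\P\bigl(s(X,Y)<t\le\min\{s(X,Z),s(Y,Z)\}\bigr),
\]
and Fubini's theorem shows that $\int_0^1\beta(t)\,dt=\Hyp(s)$. Both of our upper bounds will be deduced from the following statement about finite spaces.

\begin{thm}\label{finite}
Let $S$ be finite, let $\P(x)>0$ for all $x$, and let $s:S^2\to[0,1]$ be symmetric. For every $\gamma>0$ there is an ultrametric $u:S^2\to[0,1]$ with the following properties.
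\begin{enumerate}
\item[(i)] Every class of $u$, at every level $t>0$, has probability at least $\gamma$.
\item[(ii)] For every $t\in(0,1]$, the symmetric difference of $\{s\ge t\}$ and $\{u\ge t\}$ has measure at most $\gamma+25\beta(t)/\gamma$. In particular,
\[
\|s-u\|_1\le\gamma+25\Hyp(s)/\gamma .
\]
\item[(iii)] Whenever $1\le q\le p<\infty$,
\[
\|s-u\|_q\le(4\gamma)^{1/q}+117\,q\,(2\gamma)^{-1/p}\Hyp_p(s).
\]
\end{enumerate}
\end{thm}

The hypotheses of this theorem are in force in the next two sections.

\section{Formation of the clusters}\label{clustersec}

For $t\in(0,1]$, let $G_t$ be the graph $\{s\ge t\}$, and let $c_t$ and $\phi_t$ be the functions \eqref{phidef} for this graph. Note that $\E c_t(X,Y)=\beta(t)$.

We maintain a family of disjoint subsets of $S$, called \emph{clusters}, which is initially empty. A point that lies in no cluster is \emph{free}. A \emph{piece} is either a cluster or a singleton consisting of a free point, so the pieces always partition $S$. There is one stage for each positive value $v$ of $s$, and the stages are run in decreasing order of $v$. At stage $v$ we make the following moves in the graph $G_v$, in any order, until neither is available.
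\begin{itemize}
\item \emph{Creation.} If a seed $K$ consists of free points, make $K$ a cluster.
\item \emph{Merging.} If $A$ and $B$ are distinct pieces, at least one of them is a cluster, and $d(A,B)\ge4/5$, replace them by the cluster $A\cup B$.
\end{itemize}
Each move strictly enlarges the union of the squares of the clusters, so each stage ends. Every cluster contains a seed, and so has mass at least $\gamma$. By Lemma \ref{merge} and induction, every piece present at any time during stage $v$ is expanding in $G_v$, and therefore in $G_t$ for all $t\le v$.

Define $u(x,y)$ to be the value $v$ of the stage at which $x$ and $y$ first lie in a common cluster, and $u(x,y):=0$ if this never happens. The definition applies also when $x=y$.

For $t\in(0,1]$, let $\mc_t$ be the family of clusters after all stages $v\ge t$ have been completed, and let $D_t$ be the set of points that are free at that time. No move is available for $\mc_t$ in $G_t$. Indeed, $G_t$ is the graph used in the last of these stages, and it is empty if there was no such stage. Moreover,
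\[
\{u\ge t\}=\bigcup_{C\in\mc_t}C\times C.
\]
Thus $u$ is ultrametric, and part (i) of Theorem \ref{finite} holds. Let
\[
\bu(x,y):=\max\{u(x,x),u(y,y)\}.
\]
Then $u\le\bu$, $D_t=\{x:u(x,x)<t\}$, and $\{\bu<t\}=D_t\times D_t$.

From now until the end of Section \ref{complete}, the symbols $s,u,\bu,c_t,\phi_t$ inside probabilities and expectations denote the values of these functions at $(X,Y)$. The following lemma bounds the three kinds of mistakes that can be present at level $t$. It is important that the first two bounds hold separately for each value of $u$.

\begin{lmm}\label{levels}
Let $t\in(0,1]$.
\begin{enumerate}
\item[(a)] If $v\ge t$, then $\P(s<t,\,u=v)\le\frac{25}2\,\E[\phi_t;\,u=v]$.
\item[(b)] If $0\le v<t$, then $\P(s\ge t,\,u=v,\,\bu\ge t)\le25\,\E[\phi_t;\,u=v,\,\bu\ge t]$.
\item[(c)] If $D\subset D_t$, then $\P(s\ge t,\,(X,Y)\in D^2)$ is bounded by each of
\[
\gamma+5\gamma^{-1}\E[c_t;\,(X,Y)\in D^2]\quad\text{and}\quad 2\gamma+10\,\E[\phi_t;\,(X,Y)\in D^2].
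\]
\end{enumerate}
\end{lmm}

\begin{proof}
All graph notation in this proof refers to $G_t$.

(a) The set $\{u=v\}$ is the disjoint union of the rectangles added by the moves of stage $v$. A creation adds $K\times K$. A merging adds $A\times B$ and $B\times A$, and also $\{x\}\times\{x\}$ if one of the two pieces is a free point $x$. It suffices to prove $\be\le\frac{25}{2}\Phi$ on each rectangle.

Apart from the last type, each rectangle has sides that are expanding in $G_v$, and density at least $4/5$ in $G_v$. Both properties hold in the larger graph $G_t$, so Lemma \ref{dich} gives $\frac45\be\le10\Phi$. For the last type, $x$ was merged with a cluster of mass at least $\gamma$, so $\P(N(x))\ge4\gamma/5$. Hence $\phi_t(x,x)\ge4/5$ if $(x,x)\notin G_t$, which is more than enough.

(b) The set $\{u<t\le\bu\}$ is the disjoint union of the rectangles $A\times B$, where $A$ and $B$ are distinct pieces for $\mc_t$ and at least one is a cluster. Later moves never split a piece, so $u$ is constant on each such rectangle. Thus $\{u=v,\,\bu\ge t\}$ is a disjoint union of some of them. On each, $d(A,B)<4/5$, because no merging is available. The disjoint case of Lemma \ref{dich} gives $\frac15e(A,B)\le5\Phi(A,B)$, and we sum these inequalities.

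(c) As no creation is available, no subset of $D$ is a seed. Apply Lemma~\ref{dust}.
\end{proof}

\section{Completing the proof of Theorem \ref{finite}}\label{complete}

We begin with part (ii). Split $S^2$ into the sets $\{u\ge t\}$, $\{u<t\le\bu\}$ and $\{\bu<t\}$, and apply the three parts of Lemma \ref{levels} to them in turn. Since $\phi_t\le c_t/\gamma$, the measure of the symmetric difference of $\{s\ge t\}$ and $\{u\ge t\}$ is at most
\[
\frac{25}{2\gamma}\E[c_t;u\ge t]+\frac{25}\gamma\E[c_t;u<t\le\bu]+\gamma+\frac5\gamma\E[c_t;\bu<t]\le\gamma+\frac{25\beta(t)}\gamma .
\]
Integration over $t\in(0,1]$ gives the bound on $\|s-u\|_1$.

For part (iii), we first express $\phi_t$ as a conditional probability. On an extension of the probability space, let $\xi\ge0$ be a random variable such that
\[
\P(\xi\ge a\mid X=x,Y=y)=\min\Bigl\{1,\frac{\P(\Delta(x,y,Z)\ge a)}{2\gamma}\Bigr\}\quad\text{for all }a>0.
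\]
It exists and is bounded, because the right side is nonincreasing and left-continuous in $a$ and vanishes for $a>1$. Integrating the tail gives $\E\xi^p\le\Hyp_p(s)^p/(2\gamma)$. So, for $q\le p$,
\begin{equation}\label{xinorm}
\|\xi\|_q\le(2\gamma)^{-1/p}\Hyp_p(s).
\end{equation}
If $t>s(x,y)$, then $c_t(x,y)=\P(\Delta(x,y,Z)\ge t-s(x,y))$, and otherwise $c_t(x,y)=0$. Therefore
\begin{equation}\label{phixi}
\phi_t(X,Y)=2\,\P(J_t\mid X,Y),\quad\text{where } J_t:=\{s<t\le s+\xi\}.
\end{equation}
In view of \eqref{phixi}, Lemma \ref{levels} says roughly that the tail of the error drops by a fixed proportion over a distance $\xi$. The next lemma turns a statement of this kind into a moment bound.

\begin{lmm}\label{absorb}
Let $F\ge0$ be a bounded random variable, and let $M>0$. If $\E F^q\le M\,\E[(F+\xi)^q-F^q]$, then $\|F\|_q\le(M+1)q\|\xi\|_q$.
\end{lmm}

\begin{proof}
The hypothesis and Minkowski's inequality give
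\[
(1+1/M)^{1/q}\|F\|_q\le\|F+\xi\|_q\le\|F\|_q+\|\xi\|_q,
\]
and $(1+1/M)^{1/q}-1\ge q^{-1}\log(1+1/M)\ge1/((M+1)q)$.
\end{proof}

Since $u\le\bu$, we have $|s-u|=F_1+F_2+F_3$, where
\[
F_1:=(u-s)_+,\qquad F_2:=(\min\{s,\bu\}-u)_+,\qquad F_3:=(s-\bu)_+ .
\]
We estimate these three terms by the three parts of Lemma \ref{levels}.

By part (a) and \eqref{phixi}, $\P(s<t,\,u=v)\le25\,\P(J_t,\,u=v)$ for $0<t\le v\le 1$. Multiply by $q(v-t)^{q-1}$, integrate over $t\in(0,v)$, and sum over the finitely many positive values $v$ of $u$. The result is
\[
\E F_1^q\le25\,\E\bigl[F_1^q-(F_1-\xi)_+^q\bigr]\le25q\,\E[F_1^{q-1}\xi].
\]
By H\"older's inequality,
\begin{equation}\label{f1}
\|F_1\|_q\le25q\|\xi\|_q .
\end{equation}

For the other two terms we use the weight $\omega_v(t):=q(t-v)^{q-1}\1_{\{t>v\}}$, $v\ge0$. It is nonincreasing in $v$, and it satisfies
\begin{align}
\int_0^1\omega_v(t)\1_{\{t\le a\}}\,dt&=(a-v)_+^q\qquad(0\le a\le1),\label{w1}\\
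\int_0^1\omega_v(t)\1_{J_t}\,dt&\le\bigl((s-v)_++\xi\bigr)^q-(s-v)_+^q.\label{w2}
\end{align}
Multiply the inequality in part (b) by $\omega_v(t)$, sum over $v$, and integrate over $t$. By \eqref{phixi} and \eqref{w1},
\[
\E F_2^q\le50\,\E\int_0^1\omega_u(t)\1_{J_t}\1_{\{t\le\bu\}}\,dt.
\]
The integral vanishes unless $s<\bu$, in which case $F_2=(s-u)_+$. So by \eqref{w2} it is always at most $(F_2+\xi)^q-F_2^q$, and Lemma \ref{absorb} yields
\begin{equation}\label{f2}
\|F_2\|_q\le51q\|\xi\|_q .
\end{equation}

Finally, fix $t\in(0,1]$ and $\lambda>0$. By the monotonicity of $\omega_v$ in $v$, the set of pairs with $\omega_{\bu(x,y)}(t)>\lambda$ is $D\times D$, where
\[
D:=\{x:\omega_{u(x,x)}(t)>\lambda\}\subset D_t .
\]
This set is empty if $\lambda\ge qt^{q-1}$. Apply the second bound in part (c), and integrate over $0<\lambda<qt^{q-1}$. Using \eqref{phixi}, we obtain
\[
\E[\omega_{\bu}(t);\,s\ge t]\le2\gamma qt^{q-1}+20\,\E[\omega_{\bu}(t);\,J_t].
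\]
Integrating over $t$, with the help of \eqref{w1} and \eqref{w2}, gives
\[
\E F_3^q\le2\gamma+20\,\E[(F_3+\xi)^q-F_3^q].
\]
Either $\E F_3^q\le4\gamma$, or the term $2\gamma$ is less than half of the left side, and then Lemma \ref{absorb} applies with $M=40$. In both cases,
\begin{equation}\label{f3}
\|F_3\|_q\le(4\gamma)^{1/q}+41q\|\xi\|_q .
\end{equation}
Part (iii) follows by adding \eqref{f1}, \eqref{f2} and \eqref{f3} and using \eqref{xinorm}.

\section{From Theorem \ref{finite} to Theorems \ref{main1} and \ref{main2}}\label{general}

We return to a general space $(S,\mf,\P)$, with $b=1$. Let $\cu$ be the set of ultrametric functions $u:S^2\to[0,1]$ for which there is a finite measurable partition of $S$ such that $u$ is constant on the product of any two cells.

\begin{lmm}\label{treelmm}
Let $u\in\cu$ and $\alpha>0$. There is a compatible tree, with root $r$, whose non-leaf nodes at depth $j\ge1$ correspond to the classes of $u$ at level $j\alpha$, each class being the set of leaves below its node. If $k(x,y)$ is the depth of the deepest non-leaf node above both $x$ and $y$, then for all $x,y\in S$,
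\[
|u(x,y)-\alpha k(x,y)|\le\alpha\quad\text{and}\quad|u(x,y)-\alpha(x,y)_r|\le\alpha .
\]
\end{lmm}

\begin{proof}
Take as nodes $r:=(0,S)$ and the pairs $(j,C)$, where $j\ge1$ and $C$ is a class at level $j\alpha$. Classes are unions of cells, and there are none at levels above $1$. So these nodes are finite in number and carry measurable sets. Join $(j,C)$ to the unique node $(j-1,C')$ with $C\subset C'$, and attach each $x\in S$ as a leaf to the deepest node whose set contains it. The leaves below $(j,C)$ are then the points of the nonempty set $C$, so the tree is compatible. Lastly, $k(x,y)=\lfloor u(x,y)/\alpha\rfloor$ and $(x,y)_r=k(x,y)+\1_{\{x=y\}}$.
\end{proof}

Let $\tau_q:=\inf_{u\in\cu}\|s-u\|_q$. Letting $\alpha\to0$ in Lemma \ref{treelmm} shows that
\begin{equation}\label{tau}
\Tree_q(s)\le\tau_q .
\end{equation}

Take an increasing sequence of finite measurable partitions that generates $\mf$. In the $n$th partition, absorb the null cells into a cell of positive probability, and let $s_n$ be obtained by averaging $s$ over each product of two cells. Then $s_n$ is symmetric and takes values in $[0,1]$. By the martingale convergence theorem, $\|s_n-s\|_p\to0$ for every finite $p$, and so $\Hyp_p(s_n)\to\Hyp_p(s)$ by \eqref{lip}.

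Fix $\gamma>0$. Theorem \ref{finite}, applied to $s_n$ as a function on the finite set of cells, provides a function $u_n\in\cu$. Since $\|s-u_n\|_q\le\|s-s_n\|_q+\|s_n-u_n\|_q$, we conclude that
\begin{align}
\tau_1\le\limsup_{n\to\infty}\|s-u_n\|_1&\le\gamma+25\Hyp(s)/\gamma,\label{gen1}\\
\tau_q&\le(4\gamma)^{1/q}+117\,q\,(2\gamma)^{-1/p}\Hyp_p(s)\label{gen2}
\end{align}
whenever $1\le q\le p<\infty$.

\begin{proof}[Proof of Theorem \ref{main1}]
The lower bound was shown in Section \ref{prelim}. The infimum over $\gamma>0$ of the right side of \eqref{gen1} is $10\sqrt{\Hyp(s)}$, and by \eqref{tau} this gives the upper bound.

Now suppose that $\Hyp(s)<\delta$, and take $\gamma=5\sqrt\delta$. By \eqref{gen1}, some $u_n$ satisfies $\|s-u_n\|_1<10\sqrt\delta$. Apply Lemma \ref{treelmm} to this function with $\alpha=\sqrt\delta$. The resulting tree has mean error at most $11\sqrt\delta$. By Theorem \ref{finite}(i), every class has mass at least $\gamma$. So there are at most $1/\gamma$ classes at each of at most $1/\alpha$ levels, and at most $1/(5\delta)$ in all.
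\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{tau}, it is enough to bound $\tau_q$. Write $H:=\Hyp_p(s)$, and first let $q\le p<\infty$, so that $\theta=p/(p+q)$. If $H=0$, let $\gamma\to0$ in \eqref{gen2}. Otherwise choose $\gamma$ with $(2\gamma)^{1/q}=(qH)^\theta$. Then $(2\gamma)^{-1/p}=(qH)^{\theta-1}$, and \eqref{gen2} gives
\begin{equation}\label{qlep}
\tau_q\le(2^{1/q}+117)(qH)^\theta\le120\,(qH)^{p/(p+q)}.
\end{equation}
The case $p=\infty$ follows by using $\Hyp_p(s)\le\Hyp_\infty(s)$ in \eqref{qlep} and letting $p\to\infty$. Finally, let $p<q$. Since $|s-u|\le1$ for every $u\in\cu$, we have $\tau_q^q\le\tau_p^p$. By \eqref{qlep} with both indices equal to $p$,
\[
\tau_q\le\bigl(120\,(pH)^{1/2}\bigr)^{p/q}\le120\,(pH)^{p/(2q)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{sharp}}

In each example $\P$ is uniform. We bound $\|s-u\|_q$ from below for an arbitrary ultrametric $u$, which gives the same lower bound for $\Tree_q(s)$. The two formulas for $\theta$ come from different obstructions.

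First let $p\le q$. As in Yim's example \cite{yim}, we use many small copies of a fixed graph. Let $S=\{1,\dots,k\}\times\{1,2,3\}$, and let $s((i,j),(i',j'))$ be $1$ if $i=i'$ and $|j-j'|\le1$, and $0$ otherwise. Then $\Delta$ equals $1$ on $2k$ ordered triples and vanishes on the others, so $0<\Hyp_p(s)\le k^{-2/p}$. For each $i$, the ultrametric inequality forces $|s-u|\ge1/2$ on at least one pair of points with first coordinate $i$. Hence
\[
\|s-u\|_q\ge\tfrac12(9k)^{-1/q}\ge\tfrac1{18}k^{-1/q}\ge\tfrac1{18}\Hyp_p(s)^{p/(2q)}.
\]

Next let $q\le p\le\infty$. Here the obstruction is a fine partition that cuts across a coarse one. Let $k\ge2$, $h:=k^{-1/q}$ and $S=\{1,\dots,k\}\times\{1,2\}$, and put
\[
s((i,j),(i',j')):=\begin{cases}1&\text{if }i=i',\\ h&\text{if }i\ne i'\text{ and }j=j',\\ 0&\text{otherwise.}\end{cases}
\]
If $\Delta(x,y,z)>0$, then $\Delta(x,y,z)=h$, the points $x$ and $y$ have different second coordinates, and $z$ shares its first coordinate with $x$ or with $y$. Such triples exist, and have probability at most $1/k$. Therefore
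\[
0<\Hyp_p(s)\le hk^{-1/p}=h^{1/\theta}.
\]
Call an index $i$ \emph{split} if $u((i,1),(i,2))<1/2$. If at least $k/2$ indices are split, then $|s-u|\ge1/2$ on at least $k$ of the $4k^2$ ordered pairs, and so
\[
\|s-u\|_q^q\ge2^{-q}/(4k)=(h/2)^q/4.
\]
Otherwise, take any $i$ that is not split and any $i'\ne i$, and let $y:=(i',1)$. We have $s((i,1),y)=h$ and $s((i,2),y)=0$, whereas
\[
u((i,2),y)\ge\min\{1/2,\,u((i,1),y)\}.
\]
So $|s-u|\ge h/2$ on one of these two pairs. This produces at least $k(k-1)/2\ge k^2/4$ distinct ordered pairs, and $\|s-u\|_q^q\ge(h/2)^q/16$. In both cases $\|s-u\|_q\ge h/32\ge\Hyp_p(s)^\theta/32$. Letting $k\to\infty$ in the two examples proves part (i).

For part (ii) we adapt the classical example, equally spaced points on a horocycle, which shows that the logarithm in Gromov's lemma is needed. Let $\ell:=\lceil m\rceil$, $S=\{0,1,\dots,2^\ell\}$, and
\[
s(i,j):=1-\ell^{-1}\log_2\max\{|i-j|,1\}.
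\]
Since $|i-j|\le2\max\{|i-k|,|j-k|\}$, we have $\Delta\le1/\ell$ everywhere, and so $m\Hyp_p(s)\le1$. On the other hand, $s(i,i+1)=1$ for all $i<2^\ell$ and $s(0,2^\ell)=0$, while $u(0,2^\ell)\ge\min_iu(i,i+1)$. Thus $|s-u|\ge1/2$ on some pair. As $|S|\le2^{m+1}+1\le5^m\le5^q$,
\[
\|s-u\|_q\ge\tfrac12|S|^{-2/q}\ge\tfrac1{50}.
\]

\section{Proof of Theorem \ref{spin}}\label{spinproof}

Equip $\Sigma_n$ with its Borel $\sigma$-algebra, the measure $\mu_n$, and the similarity function $s(\sigma^1,\sigma^2):=f(R_{1,2})-\inf f$, which takes values in $[0,b]$. The random variable $\Hyp(s)$ has mean $\eta_n$. By Markov's inequality, $\Hyp(s)<\delta$ with probability at least $1-\eta_n/\delta$.

On this event, the proof of Theorem \ref{main1}, applied to $s/b$, gives $u\in\cu$ with $\|s/b-u\|_1<10\sqrt{\delta/b}$, all of whose classes have mass at least $5\sqrt{\delta/b}$. Take as the hierarchy the non-leaf nodes of the tree in Lemma \ref{treelmm}, with $\alpha=\sqrt{\delta/b}$. There are at most $b/(5\delta)$ of them besides the root. The first inequality of that lemma gives $\|s/b-\alpha k\|_1\le11\sqrt{\delta/b}$, and the theorem follows on multiplying by $b$.

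\end{document}
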